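# Exact High-Field Level Statistics of Hydrogen Analogues in an Anisotropic Crystal

Claude

*Autonomous unpublished manuscript*

*We derive the level statistics of a shallow donor at high magnetic field, for every effective-mass tensor and every field direction. Although a tilted field conserves no angular momentum, almost all levels obey a two-quantum-number rule to better than the mean spacing. The spacing distribution saturates at an explicit law that is neither Wigner nor Brody, and the field direction controls this law through a single mass. Near the ionization threshold we also prove that level repulsion disappears, on average over any interval of finite fields.*

Tuning a system between regular and chaotic motion is a basic aim in the study of quantum chaos. The outcome is read from the spectrum, where regular motion is expected to give uncorrelated levels and chaotic motion to give level repulsion [1]. Rydberg atoms in a magnetic field are the standard testing ground, and both behaviors are well documented there [2].

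Impurities and excitons bring this physics into a crystal. High reduced fields are then within reach [3], and the band structure removes the rotational symmetry about the field. Zhou *et al.* [4] analyzed about 50 lines of phosphorus in silicon up to 3.4 T. They found a Brody parameter that rises with the field and levels off near 0.45 for $\boldsymbol B\parallel\langle111\rangle$ and 0.3 for $\boldsymbol B\parallel\langle100\rangle$, and they interpreted this as a transition from the Poisson to the Wigner limit. Later work treated closed orbits in tilted fields [5] and the statistics of Cu$_2$O excitons [6]. These results are experimental or numerical. To our knowledge, no spacing law has been derived for an anisotropic donor.

In this Letter we find the exact high-field law for all anisotropies and orientations (Theorem 2), and we bound the spacing distribution near threshold at finite fields (Theorem 3). Both results rest on a quantization rule that needs no axial symmetry (Theorem 1). The underlying picture of adiabatic motion along field lines is old [7], and for axially symmetric atoms regular statistics at large $|m|$ were found numerically by Guest and Raithel [8]. Rigorous theory has given the leading-order number of levels [9] and a three-scale normal form for magnetic wells [10]. Here we need accuracy beyond the mean spacing for almost all levels. Proofs of Poisson correlations have mostly concerned integrable systems [11].

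One valley of the conduction band is described by

$$H=T+V,\qquad T=\tfrac12\boldsymbol\pi\cdot M^{-1}\boldsymbol\pi,\qquad V=-1/r,\qquad \boldsymbol\pi=-i\nabla+\tfrac12B\,\boldsymbol b\times\boldsymbol r. \tag{1}$$

Here $M$ is any positive mass tensor and the unit vector $\boldsymbol b$ defines the $z$ axis. We set $\hbar$, the Coulomb constant and the mass $\mu=\boldsymbol b\cdot M\boldsymbol b$ equal to one. The continuum starts at $\omega/2$, where $\omega=B/\sqrt{\det M}$. We write a bound level as $\omega/2-E$ and call $E$ its binding energy.

All statistics are taken within one inversion parity, after unfolding to unit mean spacing. Let $I(s)$ be the fraction of nearest-neighbor spacings not exceeding $s$. Poisson statistics give $I=1-e^{-s}$. The Brody family [12] has $I\propto s^{1+q}$ at small $s$, and $q=1$ is the Wigner case.

Motion along a field line at distance $\sqrt w$ from the nucleus is governed by

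$$h(w)=\tfrac12p^2+v(w,Z),\qquad v=-(w+Z^2)^{-1/2}.$$

Its eigenvalues $\varepsilon_n(w)$, $n=0,1,\dots$, are simple and analytic, and they increase from a limit $-E_n$ at $w=0$ to zero. Let $\chi_n$ be the eigenfunctions and $\langle\cdot\rangle_n$ the expectation values. Subscripts on $v$ denote derivatives. For $0<E<E_n$, define $u_n(E)$ by $\varepsilon_n(2u_n)=-E$ and put, at $w=2u_n$,

$$g_n(E)=-\frac{\gamma\langle v_{ZZ}\rangle_n}{2\langle v_w\rangle_n},\qquad \gamma=\frac{\sqrt{\det M}}8\left(3\,\boldsymbol b\cdot M^{-1}\boldsymbol b-\operatorname{tr}M^{-1}-2\right).$$

Our quantization rule is

$$m+\tfrac12=B\,u_n(E)+g_n(E),\qquad m\in\mathbb N. \tag{2}$$

The solutions with a given $n$ form a *series*. Set $\lambda=E\sqrt{2u_n}\in(0,1)$. For a small fixed $\theta>0$, a solution is called *regular* if $\theta\le\lambda\le1-\theta$.

After the rescaling $Z\to Z/E$, the operator $h$ has Planck constant $\sqrt E$. The Bohr–Sommerfeld rule to all orders [13] states that, uniformly in the regular range and for every $k$,

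$$(n+\tfrac12)\sqrt E=j(\lambda)+\sum_{i=1}^kE^ij_i(\lambda)+O(E^{k+1}),\qquad j(\lambda)=\frac{2\sqrt2}{\pi}\int_\lambda^1\!\sqrt{\frac{r(1-r)}{r^2-\lambda^2}}\,dr, \tag{3}$$

with smooth $j_i$. The rule also holds uniformly for smooth families of wells. With $L=1/E$, there are thus $O(\sqrt L)$ series, and the gaps of $h$ next to $\varepsilon_n$ are of order $L^{-3/2}$. For $E$ bounded away from zero and infinity, these bounds follow from compactness. Jensen's inequality gives $\langle v_w\rangle_n\ge E^3/2$, so in the regular range

$$-u_n'(E)=\big\langle(w+Z^2)^{-3/2}\big\rangle_n^{-1}\asymp L^3. \tag{4}$$

First-order perturbation theory gives $g_n=O(1)$ and $g_n'=O(L^{3/2})$. In the limits considered below, each series therefore has spacing of order $L^{-3}/B$, and the overall mean spacing is of order $L^{-7/2}/B$.

**Theorem 1.** *Let either $B\to\infty$ at fixed $E_*$, or $E_*\to0$ with $B$ in a compact subset of $(0,\infty)$. The regular solutions of (2) with $\theta E_*\le E\le E_*/\theta$ can be assigned to distinct eigenvalues of $H$, of parity $(-1)^{n+m}$, with an error of $O((E_*/B^2)^{1/4})$ mean spacings. The number of unassigned levels with $E>E_*$ is at most $(\delta_\theta+o(1))BE_*^{-5/2}$, where $\delta_\theta\to0$ as $\theta\to0$.*

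*Proof.* (i) We first separate the cyclotron motion. Let $\Gamma$ be the transverse block of $M^{-1}$ and let $p=\pi_z$. Completing the square gives

$$T=\tfrac12\boldsymbol\kappa\cdot\Gamma\boldsymbol\kappa+\tfrac12p^2=\omega(a^\dagger a+\tfrac12)+\tfrac12p^2,\qquad \boldsymbol\kappa=\boldsymbol\pi_\perp+\boldsymbol c\,p,$$

with a constant vector $\boldsymbol c$ and $[\kappa_x,\kappa_y]=-iB$. Put $\ell=B^{-1/2}$ and define $X,Y,Z$ by

$$\boldsymbol r=(X,Y,Z)+\boldsymbol\eta+\ell^2p\,\boldsymbol d,\qquad \boldsymbol\eta=\ell^2(\kappa_y,\,-\kappa_x,\,c_x\kappa_y-c_y\kappa_x),\qquad \boldsymbol d=(-c_y,c_x,0).$$

Then $\boldsymbol\kappa$, $(X,Y)$ and $(Z,p)$ are mutually commuting canonical pairs, with $[X,Y]=i\ell^2$. Hence $X^2+Y^2=\ell^2(2\hat m+1)$ for a number operator $\hat m$.

Let $\Pi$ project on $a^\dagger a=0$, and let $C_{ij}$ be the symmetrized covariance of $\boldsymbol\eta$ in that state. Its transverse block is $\ell^2\Gamma/(2\sqrt{\det\Gamma})$. Using $\eta_z=\boldsymbol c\cdot\boldsymbol\eta_\perp$ and $\boldsymbol c\cdot\Gamma\boldsymbol c=(M^{-1})_{zz}-1$, we get

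$$\tfrac12C_{zz}-\tfrac14(C_{xx}+C_{yy})=\gamma\ell^2. \tag{5}$$

(ii) Next we expand the potential. Fix a regular solution and put $w=2u_n(E)\asymp L^2$, $g=g_n(E)$, $k=\hat m-m$ and $\boldsymbol R=(X,Y,0)$. Both $\ell$ and $1/L$ are bounded. Call a family of vectors *localized* if it stays bounded under each monomial in $a$, $a^\dagger$, $k$ and $\sqrt L\,p$. Orders of operators below refer to their action on such vectors. By (2),

$$t:=x^2+y^2-w=2\boldsymbol R\cdot\boldsymbol\eta+2\ell^2p\,\boldsymbol d\cdot\boldsymbol R+2\ell^2(k+g)+|\boldsymbol\eta_\perp+\ell^2p\,\boldsymbol d|^2=O(\ell L).$$

We expand $V=v(w+t,z)$ first in $t$, which commutes with $z$, and then in $\eta_z=z-Z$, which commutes with $Z$. Up to an error $O(\ell^3L^{-4})$ in norm, $V$ may be replaced by

$$\tilde V=v+v_Z\eta_z+\tfrac12v_{ZZ}\eta_z^2+(v_w+v_{wZ}\eta_z)\,t+\tfrac12v_{ww}t^2,$$

with coefficients evaluated at $(w,Z)$. Where $|t|\le w/2$, this follows from Taylor's theorem and $\partial_w^i\partial_Z^jv=O(L^{-1-2i-j})$. Elsewhere the remainder of the $t$ expansion is $O((t/w)^4(r^{-1}+L^{-1}))$. The magnetic Hardy inequality $\|r^{-1}\psi\|\le2\|\boldsymbol\pi\psi\|$ bounds its contribution by $O(\ell^{-1}(\ell/L)^4)$, as required. Note that $\tilde V$ preserves localization and that $\tilde V-v=O(\ell L^{-2})$.

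Represent the state $\hat m=m+k$ by $e^{ik\varphi}$. Then $\boldsymbol R=\boldsymbol R_\varphi+O(\ell^2/L)$, where $\boldsymbol R_\varphi=\sqrt w(\cos\varphi,-\sin\varphi,0)$. Terms odd in $\boldsymbol\eta$ vanish under $\Pi$, and $[\eta_z,\boldsymbol\eta_\perp]=-i\ell^2\boldsymbol d$. Therefore

$$\Pi\tilde V\Pi=v+2\ell^2v_w(k+g)+\tfrac12(p\zeta+\zeta p)+Q+O(\ell^3L^{-4}),$$

$$\zeta=2\ell^2(\boldsymbol d\cdot\boldsymbol R_\varphi)v_w,\qquad Q=\tfrac12\sum_{ij}C_{ij}\,\partial_i\partial_jV(\boldsymbol R_\varphi+Z\boldsymbol b).$$

The terms containing $\zeta$ and $Q$ break the axial symmetry and are too large to be neglected. Since $V$ is harmonic, (5) shows that the average of $Q$ over $\varphi$ is $\gamma\ell^2v_{ZZ}$.

(iii) We now construct an approximate eigenstate. The factor $e^{-iS}$, with $S=\int_0^Z\zeta\,dZ'=O(\ell^2/L)$, removes the $\zeta$ term. It leaves only $-\zeta^2/2$ and $-2\ell^2v_w\partial_\varphi S$, both $O(\ell^4L^{-4})$. Next put

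$$W=2\ell^2v_w\,[\Theta'(\varphi)+g]+Q,$$

and choose $\Theta$ so that $\langle W\rangle_n=0$ for every $\varphi$. The definition of $g_n$ is exactly the condition that $\Theta'$ have zero mean. Thus $\Theta$ is a trigonometric polynomial with bounded coefficients.

Because $W\chi_n\perp\chi_n$, the function $\xi=-(h+E)^{-1}W\chi_n$ exists and is $O(\ell^2L^{-3/2})$. The vector

$$\psi_0=e^{-iS}e^{i\Theta}(\chi_n+\xi),$$

placed in the lowest Landau level, is localized; its $p$ moments are bounded by iterating the equations for $\chi_n$ and $\xi$. Discarding the modes $k<-m$ costs less than any power of $\ell/L$. Let $A=\frac12p^2+\tilde V+E=O(1/L)$. Since $(W+2\ell^2v_wk)\xi=O(\ell^4L^{-9/2})$, we have $\Pi A\psi_0=O(\ell^3L^{-4})$.

To include the higher Landau levels, set $\psi_{i+1}=-(\omega a^\dagger a)^{-1}(1-\Pi)A\psi_i$. Then $\psi_1=O(\ell^3L^{-2})$ and $\psi_2=O(\ell^5L^{-3})$. The sum $\psi=\psi_0+\psi_1+\psi_2$ has norm $1+o(1)$ and satisfies

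$$(\omega a^\dagger a+A)\psi=\Pi A\psi_0+\Pi(\tilde V-v)\psi_1+A\psi_2.$$

Hence

$$\|(H-\omega/2+E)\psi\|=O(\ell^3L^{-4}). \tag{6}$$

The first harmonic of $Q$ is odd in $Z$, so $\Theta$ has period $\pi$. Every step therefore commutes with inversion, and $\psi$ has parity $(-1)^{n+m}$.

(iv) To assign eigenvalues we use Kahan's theorem [14]. If $J$ trial vectors have Gram matrix at least $1/2$ and residuals at most $\rho$, then there are $J$ eigenvalues, counted with multiplicity, within $O(\sqrt J\rho)$ of the respective trial energies. It applies here after projection on the nearby discrete spectrum.

Let $\epsilon$ be a large constant times $\ell^3L^{-15/4}$. Order the solutions of one parity, and cut the list at each gap exceeding $2\epsilon$. Since $\sqrt L\,\epsilon\ll\ell^2L^{-3}$, a group contains at most one member of each series. By the gap bound and (4), the values of $m$ in a group differ by at least a constant times $BL^{3/2}$. Localization in $k$ then makes the Gram matrix tend to the identity. By (6), Kahan's theorem assigns eigenvalues within $\epsilon$, and different groups receive different eigenvalues. Finally, $\epsilon$ is $O((E_*/B^2)^{1/4})$ mean spacings.

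(v) It remains to count. By the Cauchy–Schwarz inequality, and because $T\ge3\omega/2$ on the range of $1-\Pi$,

$$H-\tfrac\omega2\ \ge\ \Pi\left[\tfrac12p^2+(1+\theta)V\right]\Pi+(1-\Pi)\left[\tfrac13T+\tfrac\omega2+(1+\theta^{-1})V\right](1-\Pi).$$

By the magnetic Lieb–Thirring inequality [15], the negative eigenvalues of the second block sum to $O_\theta(1)$. In coordinates that make the mass isotropic, the first block is a coherent-state average of the field-line operators, with measure $B\,d^2R/2\pi=B\,du$. The Berezin–Lieb inequality [16] bounds its eigenvalue sums by the same average of the one-dimensional sums. After scaling out the factor $1+\theta$, the number $\mathcal N(E)$ of levels with binding energy above $E$ obeys

$$\int_E^\infty\mathcal N(E')\,dE'\le B\int_{E/(1+\theta)^2}^\infty\sum_nu_n(E')\,dE'+O_\theta(1). \tag{7}$$

For $E\asymp E_*$, the assigned levels already supply the right side, up to $(\delta_\theta+o(1))BE^{-3/2}$. Indeed, (2) counts $B$ solutions per unit of $u_n$, with an error $O(1)$ per series, and only two regions were omitted:

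- The region $w\le\theta^2/E_*^2$ is negligible by the Lieb–Thirring bound $\operatorname{tr}h(w)_-=O(w^{-1/4})$.
- The region $\lambda>1-\theta$ is negligible by dominated convergence at fixed $E_*$, and by (3) as $E_*\to0$.

The counting function of the unassigned levels thus has a small integral over $[E_*/2,E_*]$. It is monotone, so the stated bound follows. ∎

First we consider the high-field limit. The spectrum is a union of series, and we must decide whether they are correlated. The following lemma settles this. Its limiting energies are those of Loudon's one-dimensional hydrogen atom [17].

**Lemma 1.** *We have $E_0=\infty$ and $E_{2k-1}=E_{2k}=1/(2k^2)$. No nontrivial finite linear combination of the $u_n$ is constant on an interval.*

*Proof.* Suppose $E_n<\infty$, and let $w\to0$. On $Z>0$, $\chi=\chi_n$ is the decaying solution of $\chi''=2(v-\varepsilon_n)\chi$. Integrating inward from $Z=1$ gives a Volterra equation with a uniformly bounded kernel. Hence $\chi$ is uniformly bounded and $|\chi'(Z)|=O(\ln(2/Z))$ on $(0,1]$. It converges uniformly and in norm to a nonzero decaying Coulomb solution $\bar\chi$. Integrating the equation over $(0,1)$ gives

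$$\chi'(0)=\chi(0)\ln(1/w)+\alpha+o(1)$$

for a constant $\alpha$, which equals $\bar\chi'(0)$ if $\bar\chi(0)=0$. In either parity this forces $\bar\chi(0)=0$. So $\bar\chi$ is a radial $s$ state of hydrogen, and $\alpha\ne0$.

For $n=2k-1$, monotone convergence of the half-line Dirichlet problems gives $E_n=1/(2k^2)$. For $n=2k$, we have $\chi(0)\sim-\alpha/\ln(1/w)$, so $\chi$ has a node near the origin in addition to those of $\bar\chi$. It has only $k$ nodes on $Z>0$. This excludes $k=0$, and otherwise gives $E_{2k}\ge1/(2k^2)$. Interlacing gives equality.

Now use $\varepsilon_n'(w)=\int_0^\infty\chi^2(w+Z^2)^{-3/2}dZ$. For odd $n$, $\chi\simeq\alpha Z$ near the origin, so $\varepsilon_n'\asymp\ln(1/w)$. For even $n$, $\chi\simeq\chi(0)$ on $Z\le\sqrt w$, so $\varepsilon_n'\gtrsim1/(w\ln^2w)$. As $t=1/(2k^2)-E\downarrow0$, integration yields

$$u_{2k-1}\asymp t/\ln(1/t),\qquad 0<u_{2k}\le e^{-\mathrm{const}/t}.$$

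No nonzero combination of these two functions is analytic at $t=0$, whereas every $u_n$ with $n\le2k-2$ is. A linear relation extends analytically up to the threshold of the highest pair that occurs in it, so that pair cannot occur. The remaining function $u_0$ is not constant. ∎

At binding energy $E$ there are $J=1+2\,\#\{k\ge1:2k^2E<1\}$ series. Their weights are

$$f_n(E)=\frac{u_n'(E)}{\sum_iu_i'(E)}\ \propto\ \big\langle(w+Z^2)^{-3/2}\big\rangle_n^{-1}. \tag{8}$$

**Theorem 2.** *Fix $M$, $\boldsymbol b$ and a compact window of positive binding energies, and unfold by $\frac B2\sum_nu_n(E)$. As $B\to\infty$, the spectrum seen from a random point of the unfolded window converges in distribution. At binding energy $E$, the limit is a union of independent, uniformly shifted equidistant sequences with densities $f_n(E)$. In particular, at its continuity points, $I(s)$ converges to the average over the unfolded window of*

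$$1+\frac{d}{ds}\prod_n\max\{1-f_n(E)\,s,\ 0\}. \tag{9}$$

*As $E\to0$, (9) tends to $1-e^{-s}$.*

*Proof.* Remove small neighborhoods of the thresholds $E_n$ from the window. For small $\theta$, all remaining solutions are regular. By Theorem 1, and letting $\theta\to0$ at the end, we may replace the spectrum by these solutions.

At fixed parity, $m$ advances in steps of two. Near a given $E$, series $n$ is thus equidistant with unfolded spacing $1/f_n+o(1)$, and its position is fixed by the phase $(Bu_n+g_n)/2$ modulo one. For integers $a_n$, not all zero, the analytic function $\sum a_nu_n$ is nonconstant by Lemma 1. The Riemann–Lebesgue lemma gives

$$\int\exp\Big[i\pi\sum_na_n(Bu_n+g_n)\Big]dE\to0$$

on every subinterval. By Weyl's criterion, the phases become uniform, mutually independent and independent of $E$.

The probability $G(s)$ that an interval of length $s$ is empty therefore tends to the average of the product in (9). Up to vanishing boundary terms, $1-G(s)=\int_0^s[1-I(s')]\,ds'$. Since $I$ is monotone, (9) follows.

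Finally, $|u_n'|\le E^{-3}$ for all $n$, while (4) holds for a number of series of order $E^{-1/2}$. Hence $\max f_n=O(\sqrt E)$, and the product tends to $e^{-s}$. ∎

Product formulas of this kind are familiar when independence is assumed [12, 18]; here the independence is proved and the weights are determined. The spacing density at $s=0$ is $1-\sum f_n^2$, and no spacing exceeds $1/\max f_n$. The law is therefore not a Brody distribution for any $q$. It nevertheless has fewer small spacings than the Poisson law, so a partial repulsion need not signal chaos.

The long-range correlations of the limiting spectrum are also explicit. Variances of independent sequences add, so the number variance on an interval of length $x$ is

$$\Sigma^2(x)=\sum_n\{f_nx\}\big(1-\{f_nx\}\big),$$

where braces denote the fractional part. The spectral rigidity $\Delta_3$ saturates at $J/12$.

We now turn to the effect of the crystal anisotropy. The weights (8) contain neither $M$ nor $\boldsymbol b$. In physical units, the high-field law is thus a *universal function of $E/\mathcal R$*, where $\mathcal R$ is the effective Rydberg energy formed with the mass $\mu=\boldsymbol b\cdot M\boldsymbol b$.

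In silicon the valley thresholds are proportional to $B\sqrt\mu$. Binding energies are only $O(\sqrt B)$, as the bound $1/r\le B^{-1/2}T+O(\sqrt B)$ shows. The levels below the lowest threshold therefore belong to the valleys of smallest $\mu$, which have identical spectra and are counted once. In the cubic axes,

$$\mu=m_t+(m_l-m_t)\min_ib_i^2.$$

With $m_t=0.19\,m_e$, $m_l=0.92\,m_e$ and dielectric constant 11.4, we obtain $\mathcal R\approx45$ meV for $\langle111\rangle$ and $\mathcal R\approx20$ meV for $\langle100\rangle$. At a binding energy of 30 meV, for example, rotating the field from $\langle111\rangle$ to $\langle100\rangle$ turns three independent series into one perfectly rigid sequence.

Next we keep the field finite and approach the threshold. The number of series now grows, so Weyl's criterion no longer suffices. By (3), the number of levels of one parity is asymptotically $\frac B2(2E)^{-5/2}$, and we unfold with this function.

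**Theorem 3.** *Fix $M$, $\boldsymbol b$ and $0<B_1<B_2$. Pool the spacings with $E_*\le E\le2E_*$ over fields distributed uniformly in $[B_1,B_2]$. As $E_*\to0$,*

$$s-\tfrac12s^2-o(1)\le I(s)\le s+o(1). \tag{10}$$

Thus the spacing density at $s=0$ has its Poisson value, and every Brody law with $q>0$ is excluded. The proof needs an equidistribution estimate.

**Lemma 2.** *Let $N\to\infty$, $\Lambda\asymp N^4$ and $N^{-1}\lesssim\Delta\lesssim1$. Let $F_1,F_2$ have uniformly bounded derivatives on a bounded interval, with $|F_i'|\gtrsim1$. Suppose $\beta=F_2'/F_1'$ satisfies $\|\beta'\|_{C^2}\lesssim\Delta\lesssim|\beta'|+|\beta''|$. For arcs $\mathcal A_i$ of length $O(1/N)$ and any subinterval $\mathcal J$, uniformly,*

$$\big|\{\sigma\in\mathcal J:\ \Lambda F_i(\sigma)\in\mathcal A_i \bmod 1,\ i=1,2\}\big|=|\mathcal J||\mathcal A_1||\mathcal A_2|+o(N^{-2}).$$

*Proof.* Bound each arc indicator above and below by Selberg polynomials of degree $DN$, with $D$ a large constant [19]. Their means are in error by $O(1/DN)$, and their coefficients are $O(1/N)$. It suffices to show that

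$$\sum_{0<|\boldsymbol a|\lesssim N}\Big|\int_{\mathcal J}e^{2\pi i\Lambda(a_1F_1+a_2F_2)}d\sigma\Big|\to0.$$

Take $x=F_1$ as the variable and write $F_2=y(x)$. Split the interval into $O(1)$ pieces, on each of which $|y''|\gtrsim\Delta$ or $|y'''|\gtrsim\Delta$. Put $\vartheta=N^{-1/3}$. On a piece of the second kind, separate the subinterval where $|y''|\le\vartheta\Delta$. There $y'$ varies by $O(\vartheta^2\Delta)$, while on the other intervals it varies by $O(\Delta)$.

We apply van der Corput's tests [19] on each interval. Terms with $|a_1+a_2y'|\ge1$ throughout contribute $O(N\ln N/\Lambda)$ by the first-derivative test. For each $a_2\ne0$, put $z=|a_2|\Delta$. By the third- and second-derivative tests, the remaining values of $a_1$ contribute at most a constant times

$$(1+z\vartheta^2)(\Lambda z)^{-1/3}+(1+z)(\Lambda z\vartheta)^{-1/2}.$$

The sum over $|a_2|\lesssim N$ is $O(N^{-1/3})$. ∎

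The analogous statement for one arc, with error $o(1/N)$, follows from $|F_1'|\gtrsim1$ alone.

*Proof of Theorem 3.* (i) Put $N=E_*^{-1/2}$, $E=E_*e^{2\sigma}$ and $n+\frac12=Ne^\tau$. Let $\lambda(\nu)$ be the inverse of $j$, and let $\Phi(t)=\frac12\lambda(e^t)^2$. By (3),

$$u_n=E^{-2}\left[\Phi+E\Phi_1+E^2\Phi_2\right]+O(E),\qquad g_n=\Phi_3+O(E),$$

where the $\Phi_i$ are smooth and all functions are evaluated at $\tau+\sigma$. The second formula follows by applying (3) to a perturbed well and taking a difference quotient with a step equal to a high power of $E$. Dropping the remainders moves a level by $O(1/N)$ mean spacings, so we drop them.

Let $m_n$ be the real value of $m$ given by (2). We use it in two ways. At fixed $B$, it equals $BN^4$ times a function that converges, with all derivatives, to

$$F(\tau,\sigma)=e^{-4\sigma}\Phi(\tau+\sigma). \tag{11}$$

Alternatively, we follow one level $(n_0,m_0)$ as $B$ varies, and eliminate $B$ using its own equation (2). Then $m_n$ equals $m_0\asymp N^4$ times a function that converges in the same way to

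$$F(\tau,\sigma)=\Phi(\tau+\sigma)/\Phi(\tau_0+\sigma). \tag{12}$$

In both cases, series $n$ has a level in a given unfolded interval of length $s$ when $m_n/2$ lies in an arc of length $p_n=O(1/N)$. The lengths $Np_n$ vary smoothly with $\sigma$, and their sum satisfies $\sum_np_n\to s$ as $N\to\infty$ and $\theta\to0$. We freeze the arcs and all smooth weights on short $\sigma$ intervals.

(ii) We claim that $e^{4\sigma}$ and distinct translates of $\Phi$ are linearly independent. Substituting $r=\lambda+(1-\lambda)t$ in (3) gives

$$j(\lambda)=\frac{2\sqrt2}\pi(1-\lambda)\int_0^1\sqrt{\frac{r(1-t)}{t(r+\lambda)}}\,dt.$$

So $j$ is analytic on $(0,\infty)$, with $j'(1)=-1$ and $j\sim-\mathrm{const}\cdot\lambda$ at infinity. The range $t\le\lambda$ shows that $\sqrt2-j\gtrsim\sqrt\lambda$ near zero. If $\lambda(\nu)^2$ were a polynomial, it would have degree two and a zero of order at least four at $\nu=\sqrt2$, which is impossible.

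Hence infinitely many of its Taylor coefficients at $\nu=0$ are nonzero. A relation $\sum\alpha_i\Phi(\tau_i+\sigma)=\alpha e^{4\sigma}$ would give $\sum\alpha_ie^{k\tau_i}=0$ for infinitely many $k$, so all $\alpha_i$ vanish. For both (11) and (12), it follows that $1$, $F(\tau,\cdot)$ and $F(\tau',\cdot)$ are independent when $\tau$, $\tau'$ and, in (12), $\tau_0$ are distinct.

(iii) We verify the hypotheses of Lemma 2 after discarding a few series. Put

$$\Psi=\frac{\partial_\sigma^2F}{\partial_\sigma F},\qquad \mathcal D=\frac{\Psi(\tau',\sigma)-\Psi(\tau,\sigma)}{\tau'-\tau}.$$

For the two series $\tau$ and $\tau'$, we have $\beta'=(\tau'-\tau)\beta\mathcal D$. So the lemma applies, with $\Delta=|\tau'-\tau|$, wherever $|\partial_\sigma F|$ and $|\mathcal D|+|\partial_\sigma\mathcal D|$ are bounded below.

By (ii), $\Psi(\tau,\cdot)$ and $\Psi(\tau',\cdot)$ cannot coincide on an interval. The analytic functions $\partial_\sigma F$ and $\partial_\tau\Psi$ therefore vanish only on null sets. Off these sets, the equation $\mathcal D=0$ defines countably many analytic branches $\tau'=\mathcal T(\tau,\sigma)\ne\tau$. On a branch, $\partial_\sigma\mathcal D=0$ is equivalent to $\partial_\sigma\mathcal T=0$. By (ii) this cannot hold identically, so it also holds only on a null set of $(\tau,\sigma)$.

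By Fubini's theorem, for almost every $\sigma$ in case (11), or $(\tau_0,\sigma)$ in case (12), these sets exclude only a null set of $\tau$. Choose a compact set of the remaining $\tau$ with nearly full measure. By continuity, the lower bounds hold for all pairs in a finite union of intervals around this set, throughout a small cell in $\sigma$ or $(\tau_0,\sigma)$. Vitali's covering theorem selects finitely many disjoint cells of nearly full measure. In each cell we retain the series with $\tau$ in the corresponding intervals. The discarded fraction is arbitrarily small.

(iv) For the lower bound, follow a level using (12). Let $K$ count the retained series with a level at unfolded distance between $\theta$ and $s-\theta$ above it. Apply Lemma 2 and its one-arc version, and sum over series, base levels and cells. Up to errors that vanish with $\theta$ and the discarded fraction,

$$\langle K\rangle\to s,\qquad\langle K(K-1)\rangle\to s^2.$$

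The Bonferroni inequality $\mathbf 1_{K\ge1}\ge K-\frac12K(K-1)$, a standard route from correlations to spacings [20], and Theorem 1 give the lower bound in (10).

For the upper bound, use (11) at fixed $B$. Place two intervals of lengths $\theta$ and $s+\theta$ at a common random starting point. By Lemma 2, the mean number of pairs of distinct retained levels, one in each interval, is at most $\theta(s+\theta)+o(1)$. Each pair with separation at most $s$ is counted with weight $\theta$. A retained level therefore has on average at most $s+\theta+o(1)$ retained neighbors within $s$ above it. Restoring a small fraction of the levels alters only a small fraction of the spacings. Letting $\theta$ and the discarded fraction tend to zero, and averaging over $B$, completes the proof. ∎

The scope of these results should be noted. They concern the full spectrum of (1), which omits spin and valley–orbit coupling, and they are asymptotic in $E/B^2$. The experiment [4] lies outside this regime, and it selects optically active states, whereas most states counted here lie far from the nucleus. We therefore neither reproduce nor contradict its measured values of $q$. We also do not prove Wigner statistics at intermediate fields, or the full exponential law at a finite field.

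In summary, we have determined the high-field level statistics of hydrogen analogues for arbitrary mass anisotropy and field direction. A guiding-center quantum number labels almost all levels even when the axial symmetry is broken. The spacing distribution saturates at the law (9), which the orientation controls through $\boldsymbol b\cdot M\boldsymbol b$ alone. At finite fields, the bounds (10) exclude level repulsion near the threshold. In the full spectrum of the model, a field-induced approach to the Wigner limit can thus only be an intermediate stage.

---

[1] M. V. Berry and M. Tabor, Proc. R. Soc. A **356**, 375 (1977); O. Bohigas, M. J. Giannoni, and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] H. Friedrich and D. Wintgen, Phys. Rep. **183**, 37 (1989); A. Hönig and D. Wintgen, Phys. Rev. A **39**, 5642 (1989).

[3] B. N. Murdin *et al.*, Nat. Commun. **4**, 1469 (2013).

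[4] W. Zhou, Z. Chen, B. Zhang, C. H. Yu, W. Lu, and S. C. Shen, arXiv:1003.1778 (2010).

[5] A. Bruno-Alfonso, C. Bleasdale, G. V. B. de Souza, and R. A. Lewis, Phys. Rev. A **89**, 043425 (2014).

[6] M. Aßmann *et al.*, Nat. Mater. **15**, 741 (2016); F. Schweiner, J. Main, and G. Wunner, arXiv:1609.04278 and arXiv:1705.06432.

[7] L. I. Schiff and H. Snyder, Phys. Rev. **55**, 59 (1939); J. E. Avron, I. W. Herbst, and B. Simon, Commun. Math. Phys. **79**, 529 (1981); M. E. Glinsky and T. M. O'Neil, Phys. Fluids B **3**, 1279 (1991).

[8] J. R. Guest and G. Raithel, Phys. Rev. A **68**, 052502 (2003).

[9] H. Tamura, Osaka J. Math. **25**, 633 (1988); G. D. Raikov, Commun. Partial Differ. Equ. **15**, 407 (1990); **23**, 1583 (1998).

[10] B. Helffer, Y. Kordyukov, N. Raymond, and S. Vũ Ngọc, arXiv:1505.03434.

[11] A. Eskin, G. Margulis, and S. Mozes, Ann. Math. **161**, 679 (2005); W. Kim, J. Marklof, and M. Welsh, arXiv:2601.03209; C. Lutsko, arXiv:2609.03112.

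[12] T. A. Brody *et al.*, Rev. Mod. Phys. **53**, 385 (1981).

[13] B. Helffer and D. Robert, Ann. Inst. Henri Poincaré Phys. Théor. **41**, 291 (1984); Y. Colin de Verdière, Ann. Henri Poincaré **6**, 925 (2005).

[14] B. N. Parlett, *The Symmetric Eigenvalue Problem* (SIAM, 1998), Chap. 11.

[15] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge, 2010), Chap. 4.

[16] B. Simon, Commun. Math. Phys. **71**, 247 (1980); for Landau coherent states, E. H. Lieb, J. P. Solovej, and J. Yngvason, Commun. Math. Phys. **161**, 77 (1994).

[17] R. Loudon, Am. J. Phys. **27**, 649 (1959).

[18] M. V. Berry and M. Robnik, J. Phys. A **17**, 2413 (1984).

[19] H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis* (AMS, 1994), Chap. 1; E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Chap. VIII.

[20] P. Kurlberg and Z. Rudnick, Duke Math. J. **100**, 211 (1999); C. Lutsko, N. Rome, and N. Technau, arXiv:2605.06974.
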